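\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\congest}{$\mathsf{CONGEST}$\xspace}
\newcommand{\local}{$\mathsf{LOCAL}$\xspace}
\newcommand{\header}[1]{\smallskip\noindent\emph{\underline{#1}}}

\title{Distributed Load Balancing on Unrelated Machines\\ via a Single Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit \emph{load balancing} on \emph{unrelated machines} in the
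\congest model. Jobs and machines form a bipartite network, job $j$ has
an arbitrary size $s_{ij}$ on each adjacent machine $i$, and the jobs
must be assigned so that the largest machine load is as small as possible.

\medskip
Bernstein, Gupta and Wang recently gave a deterministic
$(2+\eps)$-approximation that takes polylogarithmically many rounds,
whatever the sizes are. Their proof combines a solver for mixed
packing-covering LPs, a search over target loads with local repair, and
a shifted bucketing of the sizes.

\medskip
We give a short proof of the same theorem. All three components are
replaced by one ascending auction, in which a job raises its bid whenever
it is not fully served. The auction never guesses the optimum, and its
time average is a $(1+\eps)$-approximate fractional solution. We also
prove the distributed matching step needed for rounding, so the argument
uses no black boxes.
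\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of \emph{load balancing} on \emph{unrelated machines} is a
bipartite graph $G=(J\cup M,E)$ on $n$ jobs and $m$ machines, with a size
$s_{ij}\ge0$ on every edge. Each job must go to an adjacent machine. The
\emph{load} of machine $i$ is the sum of $s_{ij}$ over the jobs $j$ it
receives, and $\lambda^*$ denotes the smallest achievable maximum load.
The classical centralized algorithms round an LP and achieve load
$2\lambda^*$~\cite{LST90,ST93}.

\paragraph{Distributed Model.}
We work in the \congest model~\cite{Pel00}, with $G$ as the network. All
nodes know $\eps$ and a bound $N\ge m+n$ that is polynomial in $m+n$.
Nodes have distinct $O(\log N)$-bit identifiers, local computation is
free, and an edge carries $O(\log N)$ bits per synchronous round. A size
$s_{ij}$ is known only to $i$ and $j$.

\paragraph{Distributed Load Balancing.}
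Bernstein, Gupta and Wang~\cite{BGW26} showed how to reach load
$(2+\eps)\lambda^*$ deterministically in $\poly(\log N,1/\eps)$ rounds.
The obstacle they face is that the usual LP depends on $\lambda^*$, which
sets both the machine capacities and the edges that may be used. Nodes
that are far apart cannot agree on this number in so few rounds.

They overcome this in three layers. The first solves the LP for a given
target load. The second lowers the target step by step, and wherever the
LP fails it freezes a region and interpolates between two consecutive
solutions. The third removes the dependence on the range of sizes, by
running the second on many shifted bucketings and merging the results
with one more LP. This suggests a question:
\begin{quote}
Question: \emph{Can the network balance its load without trying any
target loads at all?}
\end{quote}
We show that it can, and that this makes the proof much shorter.

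\subsection{Our Contributions}

We give a new proof of the main theorem of~\cite{BGW26} (Theorems~1.2
and~4.3 there).

\begin{theorem}[Integral Load Balancing]
\label{thm:main}
There is a deterministic \congest algorithm that, for arbitrary sizes
$s_{ij}\ge0$, assigns all jobs with maximum load at most
$(2+\eps)\lambda^*$ in $\poly(\log N,1/\eps)$ rounds. Each machine learns
its own jobs. The nodes need no global information about the sizes, and
the number of rounds does not depend on them.
\end{theorem}

\paragraph{First Contribution: Fractional Load Balancing.}
The simplification lies in \S\ref{sec:frac}, where one loop and three
short lemmas do the work of Sections~2, 3 and~5 of~\cite{BGW26}. The loop
has $O(\eps^{-4}\log^3(N/\eps))$ iterations, about the cost of a single
call to their LP solver. It also approximates the \emph{fractional}
optimum within $1+\eps$ (Corollary~\ref{cor:frac}). Their theorem on
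general mixed packing-covering LPs is a separate result, which we neither
use nor reprove.

\paragraph{Second Contribution: A Self-Contained Rounding Step.}
As in~\cite{BGW26}, we round by reducing to a bipartite matching problem
with slack (\S\ref{sec:rounding}). A deterministic \congest algorithm for
that problem is stated without proof in~\cite[Lemma~A.2]{BGW26}. We prove
the case that is needed in \S\ref{sec:matching}. A reader who grants that
lemma can stop after \S\ref{sec:rounding}.

\subsection{Our Techniques}

\textbf{Fractional Load Balancing:} Let $p\approx\eps^{-1}\log(N/\eps)$.
A machine with load $\ell_i$ charges job $j$ the price
$c_{ij}=s_{ij}\max(\ell_i,s_{ij})^{p-1}$. A job with bid $w_j$ gets the
share $w_j/c_{ij}^{\,p}$ on machine $i$, so it mostly uses its cheapest
edges. The price penalizes both crowded machines and oversized edges, and
it does not mention $\lambda^*$.

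\header{The Auction Is Always Safe.} Bids only rise, so prices only rise,
so a job can gain share only by raising its own bid. It does this only
when it is short, and hence it never holds much more than one unit.
Comparing what the jobs pay with what an optimal assignment would pay
then bounds every load by $(1+O(\eps))\lambda^*$, in \emph{every}
iteration.

\header{Convergence Is Unnecessary.} Bounded loads give bounded bids. A
job can therefore be short only polylogarithmically many times, unless it
is so small that its placement hardly matters. We do not wait for an
iteration in which all jobs are served together. We average over time.

\medskip\noindent
\textbf{Matching with Slack:} Suppose a matching misses $k$ jobs.
Spreading these jobs along alternating walks gives a fractional matching
that covers almost everything and lies within $\ell_1$-distance
$O(k\eps^{-1}\log N)$ of the current one. Bit-by-bit rounding loses only
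a small fraction of \emph{this distance}, so we can halve $k$.

\subsection{Related Work}

\textbf{Distributed Load Balancing.} The closest work is~\cite{BGW26}.
From it we keep the initial deletion of very large edges and the outline
of the rounding. That paper also averages solutions that each omit some
jobs, over bucket offsets rather than over time. The case where a job has
the same size on all its machines was studied
in~\cite{CHSW16,HKPR18,ABL20,ALPZ21}. Awerbuch, Azar and
Khandekar~\cite{AAK08} gave concurrent best-response dynamics that
converge quickly for fractional load balancing.

\medskip\noindent
\textbf{Prices and Proportional Allocation.} The ingredients of the
auction have precedents. Pricing by marginal $\ell_p$ cost is standard in
online load balancing~\cite{AAG95}, and the extra charge $s_{ij}^p$ for
large edges comes from the convex program of Azar and
Epstein~\cite{AE05}. Proportional allocation with multiplicative updates
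appears in~\cite{AZM18}. Cohen and Panigrahi~\cite{CP23} allocate in
proportion to a large negative power of the sizes, with one weight per
machine. Our monotonicity argument is the gross-substitutes principle
behind ascending auctions~\cite{KC82}. What we add is a combination of
these ideas that needs no target load and no common scale.

\medskip\noindent
\textbf{Distributed Matching.} The reduction to matching is due to Shmoys
and Tardos~\cite{ST93}, and its version with slack to Li~\cite{Li23}.
Matchings that cover one side can be found quickly under a degree gap in
the \local model~\cite{BMN25}, and under a gap of a factor $50$ in
\congest~\cite{MNS26}. We need \congest with a gap of $1+\eps$. Our proof
uses the alternating walks of Goel, Kapralov and Khanna~\cite{GKK13}, the
bit-by-bit rounding of Fischer~\cite{Fis17} and of Ahmadi, Kuhn and
Oshman~\cite{AKO18}, and the ruling sets of~\cite{AGLP89}. We prove
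everything we use from these sources.

\section{Solving Fractional Load Balancing}
\label{sec:frac}

\subsection{Formal Problem Definitions}

We assume that every job has an edge. A job with an edge of size $0$
takes that edge and leaves, so we may assume all sizes are positive. We
take $\eps\le1/2$ to be a power of two and prove bounds with $O(\eps)$ in
place of $\eps$; dividing $\eps$ by a constant then gives
Theorem~\ref{thm:main}. Sums and minima involving pairs $(i,j)$ range
over edges only.

\begin{defn}[Bounded Fractional Assignment]
A \emph{fractional assignment} is a vector $x\in\mathbb R_{\ge0}^E$ with
$\sum_i x_{ij}=1$ for every job $j$. It is \emph{$\lambda$-bounded} if
$\sum_j s_{ij}x_{ij}\le\lambda$ for every machine $i$, and $x_{ij}=0$
whenever $s_{ij}>\lambda$.
\end{defn}

An optimal integral assignment is $\lambda^*$-bounded. All nodes can
compute the following parameters:
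\begin{itemize}[nosep]
\item $K$, the least power of two with $K\ge4N/\eps$;
\item $p$, the least integer with $(1+\eps)^p\ge K$;
\item $T$, the least power of two with $T\ge p^3/\eps$, and $D:=KT$.
\end{itemize}

\begin{theorem}[Fractional Load Balancing]
\label{thm:frac}
Suppose that a $\lambda_0$-bounded fractional assignment exists. Without
knowing $\lambda_0$, Algorithm~\ref{alg:auction} computes a
$(1+\eps)^7\lambda_0$-bounded fractional assignment $\hat x$ whose
entries are multiples of $1/D$. It uses $O(\eps^{-4}\log^3(N/\eps))$
exchanges of $O(\log(N/\eps))$-bit messages.
\end{theorem}

\subsection{The Algorithm and Description}

Each job $j$ holds a \emph{bid} $w_j>0$. From the bids of its neighbors,
machine $i$ determines its \emph{load} $\ell_i$, its \emph{prices}
$c_{ij}$ and its \emph{shares} $x_{ij}$ by
\begin{equation}
\label{eq:machine}
c_{ij}=s_{ij}\max(\ell_i,s_{ij})^{p-1},\qquad
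x_{ij}=\frac{w_j}{c_{ij}^{\,p}},\qquad
\ell_i=\sum_j s_{ij}x_{ij}.
\end{equation}
This is one equation $\ell_i=g(\ell_i)$ in one unknown, where $g$ is
continuous, non-negative and non-increasing on $[0,\infty)$. So it has
exactly one solution. Raising bids raises $g$, and therefore
\begin{equation}
\label{eq:monotone}
\text{when bids increase, no load $\ell_i$ and no price $c_{ij}$ decreases.}
\end{equation}
Let $s_j:=\min_i s_{ij}$. Each job fixes a \emph{home} machine that
attains this minimum.

\begin{algorithm}[ht]
\caption{\texttt{Auction}}
\label{alg:auction}
Each job $j$ deletes its edges with $s_{ij}>Ks_j$.\label{line:prune}\;
Each job $j$ sets $w_j\gets\rho_j^{\,p^2}$, where $\rho_j$ is the power
of two in $(s_j/4,\,s_j/2]$.\;
\For{$t\gets1$ \KwTo $T+p^3$}{
  Each machine $i$ solves \eqref{eq:machine} and sends
  $x^{(t)}_{ij}:=\lfloor Kx_{ij}\rfloor/K$ to each neighbor $j$.\;
  Each job $j$ with $\sum_i x^{(t)}_{ij}<1$ sets $w_j\gets(1+\eps)w_j$
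  and tells its neighbors.\;
}
Each job $j$ sets $\hat x_{ij}\gets\frac1T\sum_t x^{(t)}_{ij}$ for each
neighbor $i$.\label{line:average}\;
Each job $j$ makes $\sum_i\hat x_{ij}=1$, by discarding any surplus in
units of $1/D$ or putting any deficit on its home machine, and reports
$\hat x_{ij}$ to $i$.\label{line:fix}\;
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg:auction}}

We first account for line~\ref{line:prune}. Take a $\lambda_0$-bounded
assignment and move all mass on deleted edges to the home machines. Every
job that is affected has $s_j<\lambda_0/K$, so no load grows by more than
$n\lambda_0/K\le\eps\lambda_0$. Hence the remaining graph has a
$\lambda$-bounded assignment $x^*$, where we set
\[
\lambda:=(1+\eps)\lambda_0,\qquad \Lambda:=(1+\eps)^4\lambda .
\]
In particular $s_j\le\lambda$ for all $j$. The next three lemmas concern
the values in~\eqref{eq:machine}, and they hold in every iteration.

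\begin{lemma}[Shares]
\label{lem:shares}
Every job $j$ has $\sum_i x_{ij}\le(1+\eps)^2$.
\end{lemma}
\begin{proof}
Since $c_{ij}\ge s_j^p$, the first iteration has
$x_{ij}\le(\rho_j/s_j)^{p^2}\le2^{-p}\le1/K$, so the sum is at most $1$.
By~\eqref{eq:monotone}, from one iteration to the next the sum grows by
at most the factor by which $w_j$ grows. If $j$ keeps its bid, the bound
persists. If $j$ raises its bid, then its sum was less than
$1+m/K\le1+\eps$, so the new sum is at most $(1+\eps)^2$.
\end{proof}

\begin{lemma}[Loads]
\label{lem:loads}
Every machine $i$ has $\ell_i\le\Lambda$.
\end{lemma}
\begin{proof}
We first show that a job $j$ pays little more than its lowest price
$c_j:=\min_i c_{ij}$. Let $X:=\sum_i x_{ij}$. For every neighbor $i$ we
have $w_j^{1/p}=x_{ij}^{1/p}c_{ij}$, so $w_j^{1/p}\le X^{1/p}c_j$. By
concavity, $\sum_i x_{ij}^{1-1/p}\le m^{1/p}X^{1-1/p}$. Using
$m^{1/p}\le1+\eps$ and Lemma~\ref{lem:shares},
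\[
\sum_i x_{ij}c_{ij}
= w_j^{1/p}\sum_i x_{ij}^{1-1/p}
\le m^{1/p}Xc_j
\le(1+\eps)^3c_j
\le(1+\eps)^3\sum_i x^*_{ij}c_{ij}.
\]
Now sum over the jobs, and let $a:=(1+\eps)^3\lambda$. Since $x^*$ is
$\lambda$-bounded and $\lambda\le a$,
\[
\sum_i\ell_i^{\,p}
=\sum_{i,j}x_{ij}s_{ij}\ell_i^{\,p-1}
\le\sum_{i,j}x_{ij}c_{ij}
\le(1+\eps)^3\sum_{i,j}x^*_{ij}c_{ij}
\le a\sum_i\max(\ell_i,a)^{p-1}.
\]
So the $m$ numbers $\Delta_i:=\ell_i^{\,p}-a\max(\ell_i,a)^{p-1}$ have
sum at most $0$. Each is at least $-a^p$, and hence each is at most
$ma^p$. But a machine with $\ell_i>\Lambda=(1+\eps)a$ would have
\[
\Delta_i=\ell_i^{\,p-1}(\ell_i-a)>\eps(1+\eps)^{p-1}a^p
\ge(\eps K/2)\,a^p>ma^p. \qedhere
\]
\end{proof}

\begin{lemma}[Bids]
\label{lem:bids}
Every job $j$ has $w_j<\Lambda^{p^2}/K$.
\end{lemma}
\begin{proof}
Let $i$ be the home of $j$. By Lemma~\ref{lem:loads},
$c_{ij}\le\lambda\Lambda^{p-1}=(1+\eps)^{-4}\Lambda^p$. By
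Lemma~\ref{lem:shares},
$w_j=x_{ij}c_{ij}^{\,p}\le(1+\eps)^{2-4p}\Lambda^{p^2}<\Lambda^{p^2}/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
By construction, $\hat x$ is a fractional assignment whose entries are
multiples of $1/D$.

\emph{Support.} If $s_{ij}>\Lambda$, then Lemma~\ref{lem:bids} gives
$x_{ij}\le w_j/s_{ij}^{p^2}<1/K$, so $x^{(t)}_{ij}=0$ for all $t$. Home
edges have size at most $\lambda$. Thus $\hat x$ uses no edge larger than
$\Lambda$.

\emph{Loads.} By Lemma~\ref{lem:loads}, every load after
line~\ref{line:average} is at most
$\frac{T+p^3}{T}\Lambda\le(1+\eps)\Lambda$. A job with a deficit had
$\sum_i x^{(t)}_{ij}\ge1$ in fewer than $T$ iterations, so it raised its
bid at least $p^3$ times before the last iteration. In that iteration,
\[
\Lambda^{p^2}>w_j\ge(1+\eps)^{p^3}(s_j/4)^{p^2}\ge(Ks_j/4)^{p^2},
\]
and so $s_j<4\Lambda/K\le\eps\Lambda/N$. All deficits together therefore
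add at most $\eps\Lambda$ to any machine. The final loads are at most
$(1+2\eps)\Lambda\le(1+\eps)^7\lambda_0$.

\emph{Communication.} Machine $i$ knows $s_{ij}$, so it can recover the
power of two $\rho_j$ from the integer
$\lfloor\log_2(s_{ij}/\rho_j)\rfloor\in[1,\log_2(4K)]$. After that, one
bit per iteration keeps it informed of $w_j$. The values $x^{(t)}_{ij}$
and $\hat x_{ij}$ take $O(\log D)=O(\log(N/\eps))$ bits. There are
$O(p^3/\eps)$ iterations, and $p=O(\eps^{-1}\log(N/\eps))$.
\end{proof}

The following consequence is not needed for Theorem~\ref{thm:main}. It
recovers Remark~1.3 of~\cite{BGW26}.

\begin{corollary}
\label{cor:frac}
Let $\lambda_f^*$ be the least maximum load of any fractional assignment.
A fractional assignment with maximum load at most
$(1+O(\eps))\lambda_f^*$ can be computed deterministically in
$\poly(\log N,1/\eps)$ rounds.
\end{corollary}
\begin{proof}
Split each job into $K$ identical pieces with sizes $s_{ij}/K$. In an
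optimal fractional assignment, an edge with $s_{ij}/K>\lambda_f^*$
carries less than $1/K$, so such edges hold at most $m/K\le\eps$ of any
job. Dropping them and rescaling gives a
$\lambda_f^*/(1-\eps)$-bounded assignment of the pieces. Apply
Theorem~\ref{thm:frac} to the split instance, with its parameters computed
from $KN$ in place of $N$. Pieces of one job that break ties alike behave
identically, so one message per edge serves them all. Their common output
assigns the original job with the same loads.
\end{proof}

\section{Rounding to an Integral Solution}
\label{sec:rounding}

For a vector $y$ on the edges of a graph, let $y(u)$ be its sum over the
edges at node $u$. We prove the following lemma in \S\ref{sec:matching}.

\begin{lemma}[Matching with Slack]
\label{lem:matching}
Let $H=(J\cup U,E_H)$ be a bipartite network of $n\le N$ jobs and a set
$U$ of \emph{slots}, with distinct $O(\log N)$-bit identifiers. Suppose
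each edge $e$ has a weight $z_e\ge0$ that is a multiple of $1/D$ and is
known to its endpoints, and that
\[
z(j)=1\quad\text{for all }j\in J,\qquad
z(v)\le1-\eps\quad\text{for all }v\in U.
\]
Then a matching that covers $J$ can be found deterministically in
$\poly(\log N,1/\eps)$ \congest rounds.
\end{lemma}

The reduction to this lemma is the one from~\cite{ST93,Li23,BGW26}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:frac} gives a $B$-bounded assignment $\hat x$ with
$B=(1+\eps)^7\lambda^*$. Each machine $i$ lays out intervals of lengths
$\hat x_{ij}$ end to end, starting at $0$, in non-increasing order of
$s_{ij}$. It cuts the resulting segment into slots at the multiples of
$1-\eps$. Let $z_{vj}$ be the length of the overlap between slot $v$ and
the interval of $j$, and let $E_H$ consist of the pairs with $z_{vj}>0$.

Since $\eps$ is a multiple of $1/D$, these weights meet the conditions of
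Lemma~\ref{lem:matching}. Each machine simulates its own slots, of which
there are at most $2n$. An interval of length at most $1$ overlaps at
most three slots, so a round on $H$ costs $O(1)$ rounds on $G$. We
compute a matching that covers $J$, and give each job to the machine that
owns its slot.

Fix a machine $i$. A job matched to its first slot has size at most $B$.
A job matched to a later slot is no larger than any job that overlaps the
preceding slot $v$. As $z(v)=1-\eps$, its size is at most
$\frac1{1-\eps}\sum_j z_{vj}s_{ij}$. Summing over the slots, the load of
$i$ is at most
\[
B+\frac1{1-\eps}\sum_j\hat x_{ij}s_{ij}
\le B+\frac{B}{1-\eps}=(2+O(\eps))\lambda^*. \qedhere
\]
\end{proof}

\section{Distributed Matching with Slack}
\label{sec:matching}

\subsection{The Objects of Interest}

A \emph{fractional matching} is a vector $y\ge0$ on $E_H$ with $y(u)\le1$
at every node. We identify matchings with their $0/1$ vectors, and each
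entry of a vector is stored at both endpoints of its edge. Set
\[
h:=\lceil\eps^{-1}\ln(8N)\rceil,\qquad
\gamma:=\frac1{16h},\qquad b:=h\log_2D .
\]
Fix a matching $\mu$ that misses $k$ jobs. We will find one that misses
at most $k/2$; the nodes do not need to know $k$. For a fractional
matching $y$, define
\[
\Phi(y):=\bigl(n-\|y\|_1\bigr)+\gamma\,\|y-\mu\|_1 .
\]
Both terms are non-negative, and if $y$ is a matching then the first term
counts the jobs it misses. Since $\mu$ is a $0/1$ vector, $\Phi$ is
\emph{affine} on $[0,1]^{E_H}$. The coefficient of $y_e$ is $-1-\gamma$
if $e\in\mu$, and $-1+\gamma$ otherwise.

\subsection{Spreading the Unmatched Jobs}

\begin{lemma}[Spreading]
\label{lem:spread}
In $O(hb)$ rounds one can compute a fractional matching $y$ with
$\Phi(y)\le k/4$ whose entries are multiples of $2^{-b}$.
\end{lemma}
\begin{proof}
Every unmatched job spreads one unit over its slots according to $z$.
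Mass that reaches a matched slot displaces an equal amount of that slot's
job, which is spread in the next step. Formally, let
$f^0\in\{0,1\}^J$ indicate the unmatched jobs, and let
\[
f^{t+1}_j:=
\begin{cases}
\sum_{j'}z_{vj'}f^t_{j'}&\text{if $\mu$ matches $j$ to $v$,}\\
0&\text{if $j$ is unmatched.}
\end{cases}
\]
Three bounds follow by induction on $t$. Since $z(j')=1$, we have
$\|f^t\|_1\le k$. Since $z(v)\le1-\eps$, we have $f^t_j\le(1-\eps)^t$.
Finally $f^0_j+\dots+f^t_j\le1$: this sum equals $1$ if $j$ is unmatched,
and equals $\sum_{j'}z_{vj'}(f^0_{j'}+\dots+f^{t-1}_{j'})\le z(v)$ if $j$
is matched to $v$.

Let $\alpha:=f^0+\dots+f^{h-1}$ and $\beta:=f^1+\dots+f^h$, which both
lie in $[0,1]^J$. Define
\[
y_{vj}:=\alpha_jz_{vj}+(1-\beta_j)\mu_{vj}\ \ge0 .
\]
A slot $v$ matched to $j$ has $y(v)=\beta_j+(1-\beta_j)=1$. An unmatched
slot has $y(v)\le z(v)\le1$. Every job, matched or not, has
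$y(j)=1-f^h_j$. So $y$ is a fractional matching. Since
$N(1-\eps)^h\le1/8$ and $k$ is an integer,
\[
n-\|y\|_1=\|f^h\|_1\le\min(k,1/8)\le k/8,
\qquad
\|y-\mu\|_1\le\|\alpha\|_1+\|\beta\|_1\le2hk .
\]
Hence $\Phi(y)\le k/4$. The computation takes $O(h)$ exchanges, and every
number in it is a multiple of $D^{-h}=2^{-b}$ in $[0,1]$.
\end{proof}

\subsection{Rounding One Bit at a Time}

We need to cut long paths and cycles into short pieces. The ruling-set
construction of~\cite{AGLP89} does this.

\begin{lemma}[Cutting]
\label{lem:cut}
Let $q\ge1$ be an integer. In a network of disjoint paths and cycles with
distinct $O(\log N)$-bit identifiers, $O(q\log N)$ rounds suffice to mark
at most a $2/q$ fraction of the nodes so that the unmarked nodes form
components of size $O(q\log N)$.
\end{lemma}
\begin{proof}
By forwarding identifiers for $q$ rounds, each node learns whether its
component has more than $q$ nodes. Smaller components mark nothing. In
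the others, all nodes start marked. For each bit position of the
identifiers in turn, unmark every node with bit $1$ that is within
distance $q$ of a marked node with bit $0$.

Each such step increases the distance from any node to the nearest mark
by at most $q$, which bounds the unmarked components. Two surviving marks
differ in some bit, so they are more than $q$ apart. A component with
$L>q$ nodes thus keeps at most $L/q+1\le2L/q$ marks.
\end{proof}

\begin{lemma}[Removing a Bit]
\label{lem:bit}
Let $y$ be a fractional matching whose entries are multiples of
$\delta=2^{-r}$, where $r\ge1$. In $\poly(\log N,1/\eps)$ rounds one can
compute a fractional matching $y'$ whose entries are multiples of
$2\delta$, with $\Phi(y')\le(1+\frac1{2b})\Phi(y)$.
\end{lemma}
\begin{proof}
Call an edge $e$ \emph{odd} if $y_e/\delta$ is odd. An odd edge has
$|y_e-\mu_e|\ge\delta$, so there are at most
$\|y-\mu\|_1/\delta\le\Phi(y)/(\gamma\delta)$ odd edges.

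Each node pairs up its odd edges, leaving at most one unpaired. An odd
edge then has at most one partner at its job and at most one at its slot.
So the partner relation arranges the odd edges into paths and even
cycles, on which $H$ can simulate a round in $O(1)$ rounds. Apply
Lemma~\ref{lem:cut} to these with $q:=8b/\gamma$, and change $y$ as
follows.
\begin{itemize}[nosep]
\item Subtract $\delta$ from every marked edge.
\item Along each unmarked component, alternately add and subtract
$\delta$. The two ways of doing this change the affine function $\Phi$ by
opposite amounts. Choose one that does not increase it.
\end{itemize}
A component has $O(q\log N)$ members, so it can make this choice in
$\poly(\log N,1/\eps)$ rounds.

The resulting entries are non-negative multiples of $2\delta$. Two
partners never both increase, so the total at a node $u$ can grow only
through its unpaired odd edge, and by at most $\delta$. If $u$ has such
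an edge, then $y(u)$ is an odd multiple of $\delta$, so
$y(u)\le1-\delta$. Hence $y'$ is a fractional matching. Each marked edge
raises $\Phi$ by at most $2\delta$, and therefore
\[
\Phi(y')-\Phi(y)\le2\delta\cdot\frac2q\cdot\frac{\Phi(y)}{\gamma\delta}
=\frac{\Phi(y)}{2b}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Given $\mu$, apply Lemma~\ref{lem:spread}, and then
Lemma~\ref{lem:bit} for $r=b,b-1,\dots,1$. The result is a matching
$\mu'$ with
\[
\Phi(\mu')\le\Bigl(1+\frac1{2b}\Bigr)^{b}\cdot\frac k4\le\frac k2 ,
\]
so $\mu'$ misses at most $k/2$ jobs. Starting from the empty matching,
$\lfloor\log_2N\rfloor+1$ such phases leave no job unmatched. Each phase
takes $\poly(\log N,1/\eps)$ rounds, on a schedule that depends only on
$N$ and $\eps$.
\end{proof}

\end{document}
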